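\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\dfn}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\title[A converse to Newton's theorem]{Potentials of singular algebraic surfaces and a converse to Newton's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Any polynomial charge on a sphere in $\R^3$ attracts exterior points with an algebraic force. We prove that no other smooth component of a compact real algebraic surface has this property: if the surface has degree $d$, then some charge with density of degree $\le d-1$ has non-algebraic attraction. Likewise, among the bodies bounded by such components only the ball attracts algebraically for all polynomial densities. No genericity is assumed: the complexified surface may have arbitrary singularities, both in $\C^3$ and at infinity. In the plane the analogous statements fail for curves of arbitrarily high genus.
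\end{abstract}

\maketitle

\section{Introduction}

By Newton's theorem, the exterior field of a uniformly charged sphere is that of a point charge. If the density is a polynomial, finitely many multipoles are added, and the field is still an algebraic vector-function. Ivory [I] found the attraction of ellipsoids, and Arnold [A 82] and Givental [G 84] described that of hyperbolic surfaces in their hyperbolicity domains. Which algebraic surfaces attract exterior points algebraically?

Vassiliev [V 98] reduced this question to the monodromy of a complete intersection. He proved, with an Appendix by Ebeling settling the remaining low cases, that a {\em generic} hyperbolic hypersurface of degree $\ge3$ in $\R^n$, $n\ge 3$, has non-algebraic attraction outside the hyperbolicity domain. Genericity means in particular that the complexified surface is smooth and in general position at infinity.

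This leaves out the surfaces among which exceptions should be expected. The sphere itself is not generic, since it contains the absolute conic. In the plane exceptions are abundant. All compact hyperbolic curves attract algebraically [V 98]. So do the domains bounded by ovals of rational curves, or by the real loci of dividing curves, for every polynomial density; see H\"agg and Shapiro [HSh], where examples of arbitrarily high genus are given. In $\R^3$ there are algebraic shells, bounded by two non-spherical ovals, with the same property (\S\,2.3).

We solve the problem for one smooth component of an arbitrary compact algebraic surface in $\R^3$, and for the class of all polynomial densities: {\em the sphere is the only exception}. The complex singularities of the surface are not restricted in any way.

As in [V 98], the potential at a point $x$ is a period of the double cover of the complex surface, branched along the isotropic cone with vertex $x$. For a singular surface we know no way of listing the vanishing cycles of this family, and we do not calculate its monodromy group. The proof has two parts instead.

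In \S\,4 we show that a non-zero charge which defines a holomorphic or logarithmic form on the double cover obstructs algebraicity. The main step is a Liouville-type argument: the projector onto the classes with finite orbits is square integrable on the conformal compactification of $\C^3$, and hence constant.

In \S\S\,5, 6 we show that such charges exist on all surfaces except spheres. This rests on two parity arguments. First, a real curve without real points carries only real divisors of even degree, so that a positive degree is at least 2; this is just what is needed in the Riemann--Roch formula. Second, a congruence modulo 2 for the class of the real surface, in the spirit of [A 71], restricts the vanishing cycles at infinity.

The question for the single density $1$ is not settled here in full generality; see the Corollary to Theorem 3 and the Conjecture in \S\,2.3.

\section{Surface potentials and the main theorems}

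\subsection{Potentials of an oval}

Let $F$ be a real irreducible polynomial of degree $d$ in $\R^3$. Let $M_F\subset\R^3$ and $W\subset\C^3$ be its sets of real and complex zeros.

\dfn{Definition 1} An {\it oval} of $F$ is a compact connected component $M$ of $M_F$ on which $\grad F\neq0$. The {\it standard charge} is the form $\omega_F=dV/dF$; it orients $M$. The {\it potential} of the charge $P\omega_F$ on $M$, where $P$ is a polynomial (possibly complex), is
$$U_P(x)=\int_M\frac{P(y)\,\omega_F(y)}{|x-y|},$$
and its {\it attraction} is $\grad U_P$. For $\alpha=P\omega_F$ we write also $U_\alpha$.
\medskip

We always suppose that $F$ has an oval. Then $W$ is irreducible, and any oval is Zariski dense in it. The word ``outside'' refers to the unbounded component of $\R^3\setminus M$. Differentiation under the integral sign gives
\begin{equation}\label{euler}
U_P=\sum_i\frac{\partial U_{y_iP}}{\partial x_i}-x\cdot\grad U_P ,
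\end{equation}
and the same identity holds for volume potentials.

\stm{Lemma 1}{a) Close to any point of $M$, the restrictions of $U_P$ to the two sides of $M$ extend analytically across $M$. The difference $u_P$ of these extensions vanishes on $M$, and its normal derivative is $\pm4\pi P/|\grad F|$.

b) If $U_P\equiv0$ outside $M$, then $P\equiv0$ on $W$.}

\pf a) Let $u$ be the harmonic function with these Cauchy data, given by the Cauchy--Kovalevskaya theorem. By the jump relations for a single layer, subtracting $\pm u$ from $U_P$ on one side of $M$ gives a function harmonic across $M$. b) By continuity and the maximum principle $U_P$ vanishes also inside, so $u_P=0$. \qed

\subsection{Main theorems}

\stm{Theorem 1}{Let $M_F$ be compact and $M$ an oval of $F$. The following conditions are equivalent:

a) $M$ is a sphere;

b) the potentials of all polynomial charges on $M$ are algebraic outside $M$;

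c) the attractions of all charges $P\omega_F$ with $\deg P\le d-1$ are algebraic outside $M$.}

The densities with algebraic attraction form a linear space. Thus on any other oval almost every density of degree $\le d-1$ has non-algebraic attraction.

\stm{Theorem 2}{Let $M_F$ be compact and $K$ the body bounded by an oval $M$ of $F$. If for every polynomial $f$ the gradient of the volume potential
$$V_f(x)=\int_K\frac{f(y)\,dV(y)}{|x-y|}$$
is algebraic outside $M$, then $K$ is a ball.}

In particular, among these bodies only balls are quadrature domains for harmonic functions with respect to all polynomial weights.

The next theorem concerns a single charge and does not need the compactness of $M_F$. Put $q_x(y)=(y-x)\cdot(y-x)$ for $x,y\in\C^3$; the dot always denotes the bilinear scalar product.

\dfn{Definition 2} A charge $P\omega_F$ is {\it adjoint} if, for generic $x$, the form $P\omega_F/\sqrt{q_x}$ is holomorphic on a smooth projective model of the double cover of $W$ on which it is single-valued.

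\stm{Theorem 3}{Let an adjoint charge be distributed on an integer linear combination of ovals of $F$. If its attraction is algebraic in some component of the complement of these ovals, then its potential vanishes identically there. In particular, a non-zero adjoint charge on one oval has non-algebraic attraction outside this oval.}

\stm{Corollary}{Suppose that the closure of $W$ in $\C P^3$ has only rational double points, and meets the absolute conic in finitely many points, all non-singular on this closure. Then on any oval every charge with non-zero density of degree $\le d-3$ has non-algebraic exterior attraction. For $d\ge3$ this includes the standard charge.}

Indeed, a generic cone $q_x=0$ misses the singular points and is transversal to the closure of $W$. Hence the double cover has only rational double points, and its canonical sheaf is the pull-back of $\cO(d-3)$.

\subsection{Examples and a conjecture}

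\dfn{Example 1} The standard charge of an ellipsoid has algebraic attraction, see [I] and [V 98], \S\,5.2. So the bound $d-1$ in Theorem 1 cannot be lowered.

\dfn{Example 2} It is essential that $M$ be connected. Fix $\beta>0$ and a small $\epsilon\ne0$. For $\theta\in S^2$ let $\rho_+(\theta)>0>\rho_-(\theta)$ be the roots of
$$\rho^2-\beta\rho-1+\epsilon\theta_3=0 .$$
The points $\rho_\pm(\theta)\theta$ sweep out two nested ovals of the sextic $|y|^2(|y|^2-1)^2=(\beta|y|^2-\epsilon y_3)^2$. Let $f$ and $h$ be homogeneous polynomials of degrees $j$ and $l$, with $h$ harmonic, and put $k=j+l+3$. The integral of $fh$ over the shell between the ovals is
$$\frac1k\int_{S^2}(\rho_+^k+\rho_-^k)\,fh\,d\theta .$$
The power sum is a polynomial of degree $\le k/2$ in $\theta_3$, so the integral vanishes for $l>3j+3$. Therefore, for any polynomial density, the exterior potential of the shell is a finite sum of multipoles.

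\stm{Conjecture}{In Theorem 2 it is sufficient to consider $f\equiv1$.}

This would imply that the only quadrature domains in $\R^3$ bounded by such ovals are balls; compare the question of H.~S.~Shapiro discussed in [EL].

\section{Double covers responsible for the ramification}

\subsection{Conformal compactification}

Embed $\C^3$ by $y\mapsto[1:y:y\cdot y]$ into the quadric
$$Q=\{[c_0:c:c_4]\ :\ c\cdot c=c_0c_4\}\subset\C P^4 .$$
The form $\langle p,p'\rangle=c_0c_4'+c_4c_0'-2c\cdot c'$ satisfies $\langle y,x\rangle=q_x(y)$. The real locus of $Q$ is a 3-sphere, so $Q$ contains no real lines. The section $Q\cap\{c_0=0\}$ is a quadratic cone. Its vertex $o=[0:0:1]$ is its only real point, and the only lines on it are its generators. Let $\Lambda$ be the linear span of $1,y_1,y_2,y_3,y\cdot y$.

\dfn{Definition 3} A {\it model} of $W$ is a smooth projective surface $X$ over $\R$ with birational morphisms onto the closures of $W$ in $Q$ and in $\C P^3$, which are isomorphisms over the non-singular part of $W$. Denote the first morphism by $\phi$, the preimage of $W$ by $X^\circ$, and put $D=X\setminus X^\circ$. Let $A=\sum a_EE$ be the pull-back of the hyperplane $c_0=0$; here $E$ runs over the complex components of $D$, which we call {\it even} or {\it odd} according to the parity of $a_E$. We require that $D$ have simple normal crossings, and that the odd components be pairwise disjoint.
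\medskip

Models exist by resolution of singularities: blowing up a common point of two odd components creates an even one. The divisor $A$ is nef and big, and so its support $D$ is connected. Let $\Delta$ be the sum of the odd components, and put
$$G=\lceil A/2\rceil=(A+\Delta)/2,\qquad L=\lfloor A/2\rfloor+D,$$
$$\cA=H^0(X,K_X+G)\ \subset\ \cL=H^0(X,K_X+L).$$
We regard the elements of $\cL$ as rational 2-forms with poles on $D$.

\stm{Lemma 2}{Any element of $\cL$ is equal to $P\omega_F$ with $\deg P\le d-2$.}

\pf Let $H$ be the pull-back of the plane at infinity of $\C P^3$. Then $A\le2H$ and $D\le H$, so $L\le2H$. The direct image of $\cO(K_X)$ is contained in the dualizing sheaf $\cO(d-4)$ of the projective closure of $W$. \qed

\subsection{Forms on the double covers}

For $\sigma\in\Lambda$ put $B_\sigma=\operatorname{div}\sigma+A$. Call $\sigma$ {\it regular} if $B_\sigma$ is smooth and meets $D$ transversally, at smooth points of $D$ only. Regular functions form a non-empty Zariski open subset of $\Lambda$. For them the double cover of $X$ defined by $\sqrt\sigma$ is branched along $B_\sigma+\Delta$, and has nodes over $B_\sigma\cap\Delta$. Let $Y_\sigma$ be its minimal resolution, $Y_\sigma^\circ$ the preimage of $X^\circ$, and $\iota$ the involution of the cover. The superscript $-$ denotes the anti-invariant part of cohomology.

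\stm{Lemma 3}{a) For regular $\sigma$, the map $\alpha\mapsto\alpha/\sqrt\sigma$ identifies $\cA$ with $H^{2,0}(Y_\sigma)^-$, and $\cL$ with the term $F^2$ of the Hodge filtration of $H^2(Y_\sigma^\circ)^-$. In particular, $\cA$ is the space of adjoint charges.

b) The function $q_x$ is regular for all $x$ in a non-empty Zariski open set $S\subset\C^3$.}

\pf a) By [D], $F^2$ is the space of 2-forms with logarithmic poles along $Y_\sigma\setminus Y_\sigma^\circ$. Over an even component the cover is unramified, and $\sqrt\sigma$ has a pole of order $a_E/2$. So $\alpha/\sqrt\sigma$ is holomorphic or logarithmic there if $\alpha$ has a pole of order $\le a_E/2$ or $\le a_E/2+1$ respectively. Over an odd component, an anti-invariant form has even order, so it is logarithmic only if it is holomorphic. This means that $\alpha$ has a pole of order $\le(a_E+1)/2$. The nodes impose no conditions.

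b) For fixed $p\in X$, the hypersurface $\langle\phi(p),x\rangle=0$ in $Q$ is smooth away from $x=\phi(p)$. Hence for each stratum of $(X,D)$ the incidence variety is smooth over $Q\setminus\phi(X)$. Now apply generic smoothness. \qed
\medskip

We write $Y_x$ for $Y_{q_x}$. These surfaces form a smooth projective family over $S$, and the curves $Y_x\setminus Y_x^\circ$ form a relative normal crossing divisor.

\subsection{Potentials as periods}

If $\sigma$ is real, regular and positive on an oval $M$, then $M$ lifts to two oriented surfaces $M^\pm\subset Y_\sigma^\circ$, on which $\pm\sqrt\sigma>0$. Put $\varepsilon=[M^+]-[M^-]$. For real $x\in S\setminus M$ we have
\begin{equation}\label{period}
2U_\alpha(x)=\int_\varepsilon\frac{\alpha}{\sqrt{q_x}},\qquad\alpha\in\cL .
\end{equation}
Thus $U_\alpha$ continues analytically along all paths in $S$, and its ramification is governed by the action of $\Gamma=\pi_1(S)$ on $\varepsilon$. This is the twisted cycle of [V 98], \S\,4.1.

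\section{Finite orbits of the monodromy}

\subsection{Facts from Hodge theory}

We use the following two theorems.

(H1) For a smooth projective family over a connected smooth variety, the monodromy representation in rational cohomology is semisimple. The invariant classes form a Hodge substructure which does not depend on the point of the base ([D], 4.2.6 and 4.1.2).

(H2) For the complement of a relative normal crossing divisor in such a family, the invariant classes in rational homology form a mixed Hodge substructure which does not depend on the point of the base. (This is [SZ], 4.19, applied to curves in the base whose fundamental groups map onto that of the base.)

For a local system $V$ as in (H1), let $V_f$ be its {\it finite part}, the set of classes with finite orbits. Applying (H1) on a finite cover, we see that $V_f$ is a subvariation with flat Hodge decomposition. For a polarized $V$ the orthogonal projector onto $V_f$ is flat and preserves the Hodge decomposition.

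\subsection{The finite part of the anti-invariant cohomology}

Let $Z$ be either $X$, or an even component of $D$ with $A\cdot Z>0$. Let $Z_x$ be its preimage in $Y_x$, and $V=H^{\dim Z}(Z_x,\QQ)^-$. This is a polarized variation of Hodge structure over $S$; for $Z=X$ its classes are primitive with respect to an $\iota$-invariant ample class. The space of its holomorphic forms is identified, for all $x\in S$, with the fixed space $\cA_Z=H^0(Z,K_Z+G|_Z)$. We denote the form corresponding to $\alpha\in\cA_Z$ by $\alpha_x$.

\stm{Lemma 4}{The subspace of $\cA_Z$ formed by all $\alpha$ with $\alpha_x\in V_f\otimes\C$ does not depend on $x$.}

\pf The projector onto $V_f$ defines a holomorphic function $T:S\to\operatorname{End}\cA_Z$, and $T(x)$ does not increase the Hodge norm at $x$. Choose a Hermitian norm in $\C^5$ invariant under a maximal compact subgroup of the orthogonal group of $\langle\cdot,\cdot\rangle$. This subgroup is transitive on $Q$. Put $j(p,x)=|\langle p,x\rangle|/(|p|\,|x|)$, a bounded function on $Q\times Q$.

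Locally the cover is given by $z^2=\delta\,\langle\phi(p),x\rangle$, where $\delta$ is an equation of $\Delta$, and $\alpha_x=\alpha/z$. Hence, up to a factor depending on $x$ only, the square of the Hodge norm is
$$n_x(\alpha)^2=\int_Z\frac{d\mu_\alpha(p)}{j(\phi(p),x)} .$$
Here the measure $\mu_\alpha$ does not depend on $x$ and is locally a smooth multiple of $|\alpha|^2/|\delta|$. It is finite, since $\delta$ is reduced. Its mass $|\alpha|^2$ is the square of a fixed Hermitian norm on $\cA_Z$, and $|\alpha|\le Cn_x(\alpha)$.

The integral of $1/j(p,x)$ over $x\in Q$, with respect to the invariant measure, does not depend on $p$. It is finite, because $1/|z_1|$ and $1/|z_1^2+z_2^2+z_3^2|$ are locally integrable in $\C^3$. By Fubini's theorem,
$$\int_Q|T(x)\alpha|^2\le C^2\int_Qn_x(T(x)\alpha)^2\le C^2\int_Qn_x(\alpha)^2<\infty .$$
A square integrable holomorphic function extends across an analytic subset. So $T$ is holomorphic on the compact manifold $Q$, and is constant. \qed

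\stm{Proposition 1}{The finite part of $H^2(Y_x,\QQ)^-$ has Hodge type $(1,1)$.}

\pf Let $\cA_f\subset\cA$ be the subspace from Lemma 4. Take a point $y_0$ of an oval and a small complex ball $B$ around it, in which all the functions $u_\alpha$, $\alpha\in\cA$, of Lemma 1 are holomorphic. Transport the cycles $\varepsilon$ from the two sides of the oval to one point of $B\cap S$, and let $c$ be their difference. By (\ref{period}), $\int_c\alpha_x=\pm2u_\alpha(x)$ along any path in $B\cap S$.

Regard $c$ as a cohomology class, and consider the $(0,2)$-component of its projection to $V_f$. This component is flat, so its Hodge norm $\kappa$ is constant. At a point $x$ it is complex conjugate to $\beta_x$ for some $\beta=\beta(x)\in\cA_f$, and $|\beta|\le C'\kappa$ for $x\in B$. Therefore
$$\kappa^2=\Big|\int_c\beta_x\Big|=2|u_\beta(x)|\le C''\kappa\,|x-y_0| ,$$
since all $u_\beta$ vanish at $y_0$. Letting $x\to y_0$ we get $\kappa=0$. Then $u_\alpha\equiv0$ for every $\alpha\in\cA_f$, and $\alpha=0$ by Lemma 1a). \qed
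\medskip

The finite part belongs to the flat summand in Fujita's decomposition of the Hodge bundle, see [CK]; for general families it can contain holomorphic forms.

\stm{Proposition 2}{Let $E$ be an even component such that $\phi(E)$ is neither a point nor a line. Then the finite part of $H^1(E_x,\QQ)^-$ is zero.}

\pf Otherwise Lemma 4 gives a non-zero $\beta\in\cA_E$ with $\beta_x\in V_f\otimes\C$ for all $x$. The equations $\langle\cdot,x\rangle=0$, $x\in\C^3$, define all planes of the space $\{c_0=0\}$ which miss $o$. A general tangent plane of the curve $\phi(E)$ is simply tangent to it at one point and transversal elsewhere. It misses any given finite set; we include in this set $o$, the singular points of $\phi(E)$, and the images of the zeros of $\beta$, of the nodes of $D$, and of the ramification points of $E\to\phi(E)$.

Take a general small disc $x(t)$ centered at the corresponding point. The curve $E_{x(t)}$ acquires only nodes at $t=0$. Let $\delta_i$ be their vanishing cycles. The monodromy has the form $v\mapsto v\pm\sum k_i(v\cdot\delta_i)\delta_i$ with $k_i>0$, and is unipotent. So it fixes any rational $v\in V_f$. Intersecting with $v$, we get $\sum k_i(v\cdot\delta_i)^2=0$. Hence all classes of $V_f$ have zero periods along the $\delta_i$. But the period of $\beta_{x(t)}$ along $\delta_i$ tends to a non-zero multiple of the value of $\beta$ at the node. \qed

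\subsection{Proof of Theorem 3}

Let $\varepsilon$ be the corresponding combination of the cycles of \S\,3.3, and $U$ the germ of the potential at a real point of $S$ in the given component. Assigning to $v\in V=H^2(Y_x,\QQ)^-$ the germ of $\frac12\int_v\alpha_x$, we get a $\Gamma$-equivariant map which sends $\varepsilon$ to $U$.

If $\grad U$ is algebraic, then a subgroup $\Gamma'\subset\Gamma$ of finite index changes $U$ only by constants. By semisimplicity it fixes $U$. Write $\varepsilon=\varepsilon_f+\varepsilon_\infty$, where $\varepsilon_f\in V_f$ and $\varepsilon_\infty\perp V_f$. The periods of $\alpha_x$ along $\varepsilon_f$ vanish by Proposition 1. So $U$ is a $\Gamma'$-invariant element in the image of $V_f^\perp\otimes\C$. The latter module is semisimple and has no non-zero $\Gamma'$-invariants, so $U=0$. The last assertion of the theorem follows from Lemma 1b). \qed

\subsection{Logarithmic charges}

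\stm{Theorem 4}{Let $M$ be an oval and $X$ any model. If $U_\alpha$ is algebraic outside $M$ for all $\alpha\in\cL$, then $\cL=0$.}

\pf By Theorem 3, $\cA=0$. Put $H=H^2(Y_x^\circ,\QQ)^-$. Its weights are $2,3,4$. The part $W_2H$ is a quotient of $H^2(Y_x,\QQ)^-$, which now has type $(1,1)$ and a definite intersection form. So $W_2H$ has finite monodromy. By [D], residues embed $\operatorname{Gr}_3H$ into the sum of the groups $H^1(E_x)^-(-1)$ over the even components $E$. Double residues embed $\operatorname{Gr}_4H$ into a sum of groups $\QQ(-2)$, indexed by the common points of two even components. (The other strata contribute no anti-invariant classes.) In particular,
$$H\otimes\C=W_2H\otimes\C+F^2+\overline{F^2}.$$

Choose a subgroup $\Gamma'\subset\Gamma$ of finite index, acting trivially on $W_2H$ and on the germs of all $U_\alpha$, $\alpha\in\cL$. For $\gamma\in\Gamma'$, the rational functional $\gamma\varepsilon-\varepsilon$ vanishes on $W_2H$ and, by Lemma 3, on $F^2$. Hence it is zero, and $\varepsilon$ is $\Gamma'$-invariant.

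Pass to the finite cover of $S$ defined by $\Gamma'$. By (H2), $\varepsilon$ factors through a flat surjective morphism $H\to\bar H$ onto a constant mixed Hodge structure. Let $\bar\alpha(x)\in F^2\bar H$ be the image of the class of $\alpha/\sqrt{q_x}$. Then $U_\alpha(x)$ is a fixed linear function of $\bar\alpha(x)$. Note that $F^2\bar H\cap W_2\bar H=0$.

Let $p$ be a node of $D$, and $\phi(p)=[0:c:c_4]$. The double residue of $\alpha/\sqrt{q_x}$ over $p$ is a constant multiple of $(c_4-2c\cdot x)^{-1/2}$. So it is annihilated by the derivative $\partial_v$, where $v$ is any non-zero {\em real} vector with $v\cdot c=0$. Similarly, if $\phi(E)$ is a point or a line, then the curve $E_x$ and the residue on it depend on $x$ only through one linear function $c\cdot x$. This residue is also annihilated by some real derivative $\partial_v$. Let $\mathcal D$ be the product of all these derivatives.

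Applying $\mathcal D$ to the class of $\alpha/\sqrt{q_x}$ by the Gauss--Manin connection, we get a section of $W_3H$. Its image in $\operatorname{Gr}_3H$ has non-zero components only for the curves $E$ of Proposition 2. By this proposition and semisimplicity, it is mapped to zero in the constant system $\operatorname{Gr}_3\bar H$. Therefore $\mathcal D\bar\alpha\in F^2\bar H\cap W_2\bar H=0$, and $\mathcal DU_\alpha=0$ outside $M$.

The function $U_\alpha$ and all its derivatives are analytic outside $M$ and tend to zero at infinity. Such a function, if annihilated by $\partial_v$, vanishes on all distant lines parallel to $v$, and hence identically. Removing the factors of $\mathcal D$ one by one, we get $U_\alpha\equiv0$. By Lemma 1b), $\alpha=0$. \qed

\section{The curve at infinity}

\stm{Theorem 5}{Suppose that $M_F$ is compact and contains an oval $M$. If $\cL=0$ for every model of $W$, then $M$ is a sphere.}

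The assumptions of this theorem are in force throughout \S\S\,5, 6.

\subsection{The real component}

The curve $D$ has no real points. Indeed, close to such a point the real locus of $X$ would be a surface not contained in $D$, and $M_F$ would be unbounded. Put $q=h^1(\cO_X)$.

\stm{Lemma 5}{The dual graph of $D$ is a tree. Exactly one component $E_0$ of $D$ is invariant under complex conjugation. It has genus $q$, and all other components are rational.}

\pf Since $L\ge D$, we have $H^0(K_X+D)=H^0(K_X)=0$. By Serre duality, the map $H^1(\cO_X)\to H^1(\cO_D)$ is onto. Hence the sum of the genera of the components and of the first Betti number of the graph is at most $q$.

If $q>0$, then the Albanese image of $X$ is a curve of genus $q$, because $H^0(K_X)=0$. As $A^2>0$, some component of $D$ dominates this curve and has genus $\ge q$. So in any case the graph is a tree, and at most one component has positive genus; if there is one, it is invariant and has genus $q$.

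Conjugation preserves no edge of the tree, since such an edge would be a real point of $D$. Therefore it fixes exactly one vertex. \qed
\medskip

The connected components of the union of all $E\ne E_0$ will be called {\it branches}. Each of them meets $E_0$ at one point, so no branch is invariant under conjugation.

We use the Kawamata--Viehweg theorem in the following form [Sa]: if $\Theta$ is a nef and big $\QQ$-divisor on a smooth projective surface, then $H^1(K_X+\lceil\Theta\rceil)=0$. No assumption on the support of the fractional part is needed.

\stm{Lemma 6}{Let $\Theta$ be a nef and big $\QQ$-divisor and $Z\subset D$ a connected reduced curve, both invariant under conjugation. If $\lceil\Theta\rceil\cdot Z>0$, then $H^0(K_X+\lceil\Theta\rceil+Z)\neq0$.}

\pf Since $Z$ has no real points, the number $\lceil\Theta\rceil\cdot Z$ is even, and so is at least 2. Hence
$$\chi\big(Z,\omega_Z\otimes\cO(\lceil\Theta\rceil)\big)=\lceil\Theta\rceil\cdot Z-\chi(\cO_Z)\ge1 .$$
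Thus this sheaf has a non-zero section, which lifts to $X$ by the vanishing theorem. \qed

\stm{Proposition 3}{The multiplicity $a_0$ of $E_0$ in $A$ is equal to $1$. The image $\phi(E_0)$ is a curve of degree $\ge2$.}

\pf Suppose that $a_0\ge2$, and put $\Theta=A/a_0$. Consider the union of all $E$ such that $a_0$ divides $a_E$, and let $Z$ be its connected component containing $E_0$. Both terms in
$$\lceil\Theta\rceil\cdot Z=\Theta\cdot Z+(\lceil\Theta\rceil-\Theta)\cdot Z$$
are non-negative. If $Z=D$, the first one is positive. Otherwise some component adjacent to $Z$ has a fractional coefficient in $\Theta$, and the second one is positive. Since $\lceil\Theta\rceil+Z\le\lfloor A/a_0\rfloor+D\le L$, Lemma 6 contradicts $\cL=0$.

So $a_0=1$. If $\phi(E_0)$ were a point, it would be the real point $o$. Then $y\cdot y$ would have a simple pole along $E_0$, and the $y_i$ would have no poles, which is absurd. Finally, $\phi(E_0)$ is not a line, because $Q$ has no real lines. \qed

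\stm{Proposition 4}{$A\cdot E_0=2$.}

The proof is given in \S\,6.

\subsection{Proof of Theorem 5}

By Propositions 3 and 4, $\phi(E_0)$ is an irreducible real conic on the cone $Q\cap\{c_0=0\}$. Its plane misses $o$, and so has the equation $c_4=2a\cdot c$ with $a\in\R^3$. This means that the function $g=q_a\in\Lambda$ has no pole along $E_0$. If $g$ is constant on $X$, then $M$ is a sphere with center $a$. We exclude the two other possibilities.
\medskip

{\it Case 1: $g$ is equal to a constant $\mu$ on $E_0$, but not on $X$.} Then $\mu$ is real, and the effective divisor $B=B_{g-\mu}\sim A$ contains $E_0$ with some multiplicity $m\ge2$. The divisor
$$\Theta=\frac12A-\frac1{2m}B$$
is numerically a positive multiple of $A$, and its coefficient at $E_0$ is zero. Hence $\lceil\Theta\rceil\cdot E_0\ge\Theta\cdot E_0>0$ and $\lceil\Theta\rceil+E_0\le G$. By Lemma 6, $\cA\ne0$, a contradiction.
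\medskip

{\it Case 2: $g$ is not constant on $E_0$.} Passing to a higher model, we can suppose that $g:X\to\C P^1$ is a morphism. Consider the fibration with connected fibres given by its Stein factorization. Let $\Phi$ be one of its fibres on which $g=\infty$. Then $\Phi\le A$, and $\Phi$ lies in one branch. The conjugate fibre $\bar\Phi$ lies in another branch. No component of $D$ except $E_0$ can meet both, so all these components are contained in fibres. Therefore
$$m:=A\cdot\Phi=E_0\cdot\Phi>0 ,$$
and $m$ is the multiplicity in $\Phi$ of the only component which meets $E_0$. If $m=1$, then $\phi$ would map the fibre through a general point of $M$ onto a real line. So $m\ge2$.

Take a rational $\lambda<1$ slightly greater than $1/m$, and put
$$N=\lceil\lambda\Phi\rceil=\lfloor\Phi/m\rfloor+\Phi_{\rm red}.$$
Then $N\cdot E_0=2$ and $N+\bar N+E_0\le L$.

We claim that $h^0(\cO_N)=1$; the argument is Ramanujam's [R]. Otherwise some non-zero section of $\cO_N$ vanishes on $\Phi_{\rm red}$. Let $N_1<N$ be a maximal subdivisor containing $\Phi_{\rm red}$ on which it vanishes. For each component $E$ of $N-N_1$ it induces a non-zero section of $\cO_E(-N_1)$, so $N_1\cdot E\le0$. Write $N_1=\lambda\Phi+R^+-R^-$, where $R^\pm\ge0$ have no common components. The support of $R^-$ is that of $N-N_1$. Hence
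$$0\ge N_1\cdot R^-=R^+\cdot R^--(R^-)^2 .$$
By Zariski's lemma, $R^-$ is proportional to $\Phi$, and so $R^+=0$. Thus the integral divisor $N_1$ is equal to $t\Phi$ with $0<t<1$, and the fibre $\Phi$ is multiple. But its support is a tree of rational curves, and a simply connected fibre is never multiple (see [BHPV], III.8, for both facts). This proves the claim.

Put $N'=N+\bar N$. Then $h^0(\cO_{N'})=2$, and so
$$h^1(K_X+N')=h^1(\cO(-N'))\le q+1 .$$
On the other hand, $N'\cdot E_0=4$ and $h^0(E_0,K_{E_0}+N')=q+3$. The exact sequence of the restriction to $E_0$ now gives $H^0(K_X+N'+E_0)\neq0$, contrary to $\cL=0$. \qed

\section{Vanishing cycles and the proof of Proposition 4}

Here we consider the family of surfaces $Y_\sigma$ for all regular $\sigma\in\Lambda$. We identify their homology with cohomology, and work in $H^2(Y_\sigma,\ZZ)$ modulo torsion. Since $\cA=0$, the Hodge index theorem shows that the intersection form is negative definite on the anti-invariant classes. Let $e$ be the pull-back of the class $[M]\in H^2(X,\ZZ)$. It is invariant under the monodromy.

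\subsection{Morse vanishing cycles}

\dfn{Definition 4} An anti-invariant class $\eta$ is {\it distinguished} if $\eta^2=-4$ and $\eta\equiv e\pmod2$. An {\it ordinary tangency} is a pair $(y,\sigma)$, where $y$ is a non-singular point of $W$, $\sigma(y)=0$, and $y$ is a Morse critical point of $\sigma|_W$.
\medskip

The set of distinguished classes is preserved by the Gauss--Manin connection. An ordinary tangency $(y,\sigma)$ defines, for all regular $\sigma'$ close to $\sigma$, a vanishing sphere $c\subset Y_{\sigma'}$ lying close to $y$. Its class is defined up to sign, is anti-invariant, and has $c^2=-2$.

\stm{Lemma 7}{Any such class $c$ is half the difference of two distinguished classes.}

\pf The ordinary tangencies form a Zariski open subset of a vector bundle over the non-singular part of $W$, so their set is connected. The assertion is locally constant on this set, and it is enough to verify it for one pair.

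Let $\sigma$ be the equation of a small real sphere touching $M$ from outside at a point $y$. Take a real regular $\sigma'$, close to $\sigma$ and positive on $M$. Close to $y$ the surface $Y_{\sigma'}$ is given in real coordinates by $z^2=u_1^2+u_2^2+t$ with $t>0$. The sphere $c=\{u\in i\R^2,\ z\in\R\}$ meets $M^+$ transversally at one point. Hence, for one of its orientations, $c\cdot\varepsilon=2\,c\cdot[M^+]=2$.

In particular $\varepsilon\ne0$, so $\varepsilon^2<0$. The normal bundles of $M^\pm$ are obtained from their tangent bundles by multiplication by $i$, so $\varepsilon^2=-2\chi(M)$. As $M$ is orientable, it follows that $\chi(M)=2$ and $\varepsilon^2=-4$. Moreover, $\varepsilon=e-2[M^-]$. Thus $\varepsilon$ is distinguished, and so is $\varepsilon+2c$. \qed

\subsection{A tangency at infinity}

Let $p$ be a general point of $E_0$. In particular, it lies neither on other components of $D$, nor on the closure of the preimage of the singular locus of $W$. Choose $\sigma_0\in\Lambda$ with $p\notin B_{\sigma_0}$. The functions $\psi=\sigma/\sigma_0$, $\sigma\in\Lambda$, are holomorphic near $p$. They include $1$ and $w=1/\sigma_0$, and since $a_0=1$, the function $w$ is a local equation of $E_0$. One of them restricts to a local coordinate on $E_0$, so $\phi$ is an immersion at $p$. The double cover defined by $\sigma$ is locally given by $z^2=w\psi$.

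\stm{Lemma 8}{One of these functions has the form $\psi=u^2+\kappa(w)$ in some local coordinates $(u,w)$ at $p$, where $\kappa\not\equiv0$ and $\kappa(0)=\kappa'(0)=0$.}

\pf Since $\phi(E_0)$ is not a line, some $\psi$ has a zero of order exactly 2 on $E_0$ at $p$. Subtracting a multiple of $w$, we make $p$ a critical point of $\psi$. So a general $\psi$ with a critical zero at $p$ has order 2 on $E_0$. By the Morse lemma with the parameter $w$, it has the required form, provided that $p$ is isolated among its critical zeros.

To check this, consider the pairs $(p',[\sigma])$ such that $\phi$ is an immersion at $p'$ and $B_\sigma$ is singular at $p'$. They form an irreducible threefold. Its projection to $P(\Lambda)$ is generically finite, because ordinary tangencies exist. Hence the points which are not isolated in their fibres form a closed set of dimension $\le2$. If this set contained the surface of all pairs with $p'\in E_0$, then this surface would be one of its components. The fibre through a general point of the surface would then lie locally in it, and the corresponding $\psi$ would vanish identically on $E_0$. This is not the case. \qed
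\medskip

Take a small $w_0\neq0$, and put $a=-\kappa'(w_0)$, $b_0=w_0\kappa'(w_0)-\kappa(w_0)$. Then $b_0\ne0$ and $\kappa''(w_0)\ne0$, so $\psi+aw+b_0$ has an ordinary tangency at the point $(0,w_0)$. For a general $b$ close to $b_0$, the function $\kappa(w)+aw+b$ has simple non-zero roots near the origin, two of which, $w_1$ and $w_2$, are close to $w_0$. Consider the surface
\begin{equation}\label{local}
z^2=w\,\big(u^2+\kappa(w)+aw+b\big)
\end{equation}
as a family of conics over the $w$-line. The vanishing sphere $c$ of our tangency is swept out by the vanishing circles over the segment $[w_1,w_2]$.

Connect $w_1$ with $0$ by a simple path which misses the other roots and the rest of this segment. Over a thin neighborhood of this path, (\ref{local}) is diffeomorphic, compatibly with $\iota$, to the standard deformation $z^2=w(u^2+w-w_1)$ of the singularity $A_3$. It has two nodes, lying over the points $p_1,p_2\in E_0$ where $u^2+b=0$. The homology of its resolution has a basis $\nu_1,\mu,\nu_2$ with
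$$\nu_i^2=\mu^2=-2,\qquad\mu\cdot\nu_i=1,\qquad\nu_1\cdot\nu_2=0 .$$
Here $\nu_1,\nu_2$ are the exceptional curves, and $\mu$ coincides, away from $w=0$, with the Lefschetz thimble over our path. The cycles $c$ and $\mu$ meet only at the critical point over $w_1$, and transversally; so $c\cdot\mu=\pm1$.

The quotient of this resolved piece by $\iota$ is a ball blown up at two points. Hence its invariant classes are spanned by $\nu_1,\nu_2$, and the class
$$\tau=2\mu+\nu_1+\nu_2,$$
being orthogonal to both, is anti-invariant. We have
$$\tau=\mu-\iota\mu,\qquad\tau^2=-4,\qquad c\cdot\tau=\pm2 .$$
All this persists under a small perturbation of the function, so we can suppose that these cycles lie in $Y_\sigma$ with regular $\sigma$.

\subsection{End of the proof}

Since $M$ is far from $p$, we have $e\cdot\mu=0$. By Lemma 7 and the equality $c\cdot\tau=\pm2$, some distinguished class $\eta$ has $\eta\cdot\tau\neq0$. But
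$$\eta\cdot\tau=2\,\eta\cdot\mu\equiv2\,e\cdot\mu=0\pmod4 .$$
Both $\eta$ and $\tau$ have square $-4$ in a negative definite lattice. By the Cauchy--Schwarz inequality, $\tau=\pm\eta$. Therefore
\begin{equation}\label{cong}
\nu_1+\nu_2\equiv e\pmod2 .
\end{equation}

We know that $A\cdot E_0\ge2$. Suppose that $B_\sigma$ meets $E_0$ at a third point $p_3$, and let $\nu_3$ be the corresponding exceptional curve. As $\phi(p_1)\ne\phi(p_2)$, we can suppose that $\phi(p_3)\neq\phi(p_1)$. The triples $(\sigma',p',p'')$, where $p',p''\in B_{\sigma'}\cap E_0$ and $\phi(p')\neq\phi(p'')$, form a vector bundle over a Zariski open subset of $E_0\times E_0$. So the triples with regular $\sigma'$ form a connected set. Hence some loop in the space of regular functions takes $(p_1,p_2)$ to $(p_1,p_3)$. It turns (\ref{cong}) into $\nu_1+\nu_3\equiv e\pmod 2$. This is impossible, because $\mu\cdot(\nu_1+\nu_3)=1$ and $\mu\cdot e=0$. Proposition 4 is proved. \qed

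\section{Proof of Theorems 1, 2}

\noindent{\it Proof of Theorem 1.} A polynomial on a sphere is a finite sum of spherical harmonics, and the exterior potential of each of them is a multipole at the center. So a) implies b), and b) obviously implies c).

If c) holds, then by (\ref{euler}) all potentials $U_P$ with $\deg P\le d-2$ are algebraic outside $M$. By Lemma 2 and Theorem 4, $\cL=0$ for every model. By Theorem 5, $M$ is a sphere. \qed
\medskip

\noindent{\it Proof of Theorem 2.} By (\ref{euler}) all functions $V_f$ are algebraic outside $M$. Put $F_1=\partial F/\partial y_1$; this polynomial does not vanish identically on $W$. By the divergence theorem,
$$\pm U_{fF_1}=V_{\partial f/\partial y_1}-\partial V_f/\partial x_1 ,$$
so all the potentials $U_{fF_1}$ are algebraic.

The module $\C[y,1/F]/\C[y]$ over the ring of polynomial differential operators has a unique simple submodule, which is contained in all its non-zero submodules [BrK]. This submodule contains the class of $P/F$ whenever $P\omega_F$ is holomorphic on a resolution of $W$ [BK]. Hence for any $P\omega_F\in\cL$ there are polynomials $f_\beta$ such that
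$$P/F\equiv\sum_\beta\partial_y^\beta(f_\beta F_1/F)\pmod{\C[y]} .$$
Multiply this by $dV/\sqrt{q_x}$ and integrate along a thin Leray tube around $M$. The residue formula and integration by parts give
$$U_P=\sum_\beta\partial_x^\beta\,U_{f_\beta F_1}.$$
Thus $U_\alpha$ is algebraic for every $\alpha\in\cL$ and every model. By Theorems 4 and 5, $K$ is a ball. \qed

\end{document}
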